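\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont,enumerate,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pto}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\ind}[1]{\mathds{1}_{\{#1\}}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Dependent and co-evolving random graphs:\\ Locality and structure of the giant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local limit of a sparse random graph gives an upper bound on the size of its giant component. The matching lower bound is false in general, and its known proofs rely on independence or on the details of a model.

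We prove it for two classes of graphs with essentially unrestricted dependence. The first consists of all random graphs that are insertion tolerant along an expanding host, such as the complete graph or a bounded-degree expander. The second consists of dynamic graphs on such hosts whose groups switch on and off at bounded, but otherwise arbitrary, history-dependent rates. In both classes the giant is unique and robust, and its size is the survival probability of the local limit. In the dynamic case this holds at all positive times simultaneously, and the size evolves continuously. We also show that in every insertion-tolerant mean-field graph the second largest component has size $O_{\PP}(n^{2/3})$, and the components other than the largest obey the critical Erd\H{o}s--R\'enyi tail bound.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}
Contact networks change over time, often in response to what happens on them. People cancel meetings during an epidemic, meet the friends of their friends, and leave groups they disagree with. As a result, even a single snapshot of such a network has strongly dependent edges. A basic question is how many individuals are connected to one another, and whether this number can be read off from the surroundings of a typical individual.

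Local convergence \cite{AS04,BS01} suggests an answer. The proportion of vertices in the largest component should converge to the probability that the root of the local limit lies in an infinite component. The upper bound always holds, but the lower bound can fail, as two disjoint copies of a supercritical graph show. Van der Hofstad \cite{Hof21} proved that it holds precisely when two typical vertices are unlikely to lie in distinct large components.

This last condition is not local, and it has been verified model by model. Examples are inhomogeneous random graphs with and without clustering \cite{BJR07,BJR11}, random intersection graphs with communities \cite{HKV22}, and independent percolation on expanders \cite{ABS23,ABS04,BNP11,KLS20}. The usual tools are exploration processes and sprinkling \cite{AKS82}, and both need independent randomness. Dependent models, such as the mean-field random-cluster model \cite{BGJ96}, have required methods tailored to them.

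Dynamic local convergence was introduced by Dort and Jacob \cite{DJ23} and by Milewska, van der Hofstad and Zwart \cite{MHZ23}, and was applied to epidemics in \cite{MHZ25}. Our starting point is \cite{MHZ23}, where groups of vertices switch on and off independently. The giant is found there by transferring static results from the bipartite configuration model. The authors note that their approach extends to other dynamic graphs once the law of large numbers for the giant is known. When the graph co-evolves with a process running on it, however, its law at a fixed time is usually unknown, and there is no static result to transfer.

\head{Contribution of the paper.} We show that a small amount of random edge formation makes the giant local, however dependent the rest of the graph is. Our static result is a finite-graph counterpart of the Burton--Keane uniqueness theorem \cite{BK89}. It uses no independence, symmetry, correlation inequality or decay of correlations, and it holds at critical points. Our dynamic result allows arbitrary feedback on the switching rates, including an adversary who sees the whole past. For mean-field models we also obtain quantitative bounds with optimal exponents.

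\head{Outline of the paper.} Section~\ref{sec_model} sets up the two classes of models. The results appear in Section~\ref{sec_results}, and examples and related work in Section~\ref{sec_disc}. Section~\ref{sec_overview} explains the strategy and states the intermediate results. Section~\ref{sec_proofs} contains the remaining proofs.

\subsection{Model and notation}\label{sec_model}

\noindent\textbf{Groups and graphs.} A \emph{group} is a subset of $[n]=\{1,\dots,n\}$ with at least two elements. A \emph{configuration} $\omega$ is a set of groups, which we call ON. In the intersection graph $G(\omega)$, two vertices are adjacent when some group of $\omega$ contains both. An ordinary graph is a configuration whose groups have size two.

We write $\CC(v)$ for the component of $v$, and $\CC_1,\CC_2$ for the two largest components, with ties broken by a fixed rule. We let $N_K$ be the number of vertices $v$ with $|\CC(v)|\ge K$. The degree of $v$ is $d_v$, the set of vertices within distance $r$ of $v$ is $B_r(G,v)$, and $\partial_GA$ is the set of edges with exactly one endpoint in $A$. A set $A$ \emph{cuts} a set $W$ if $W$ meets both $A$ and its complement. A graph is an \emph{$\alpha$-expander} if $|\partial A|\ge\alpha|A|$ for every set $A$ containing at most half of the vertices. We abbreviate `with probability tending to one' to whp.

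\head{Local convergence.} Let $o_n$ be a uniform vertex. A sequence $G_n$ is \emph{locally tight} if $|B_r(G_n,o_n)|$ is tight for every $r$. This holds when $G_n$ converges locally. It also holds when $d_{o_n}$ is uniformly integrable, since sets of $o(n)$ vertices then have $o(n)$ neighbours. If $G_n$ converges locally in probability to $(G,o)$, then
\begin{equation}\label{eq_NK}
N_K/n\pto\zeta_K:=\PP(|\CC(o)|\ge K),\qquad\text{and}\qquad \zeta_K\downarrow\zeta:=\PP(|\CC(o)|=\infty).
\end{equation}

\head{The host.} The host specifies which groups can appear by chance.

\begin{condition}[Expanding host]\label{cond_host}
There is a fixed $k\ge2$, and for every $n$ there are weights $h_a\ge0$ on the groups, vanishing for $|a|>k$, such that:
\begin{enumerate}[(a)]
\item $\sum_{a\ni v}h_a\le1$ for every $v\in[n]$.
\item For every $\delta>0$ there is $\alpha>0$ such that, for large $n$, the groups cut by $X$ have total weight at least $\alpha n$ whenever $\delta n\le|X|\le(1-\delta)n$.
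\end{enumerate}
\end{condition}

We assume Condition~\ref{cond_host} throughout. The \emph{mean-field host} gives weight $1/n$ to every pair. Another example gives weight $1/d$ to the edges of an expander of maximum degree $d$.

\head{Static model.} Let $\omega_n$ be a random configuration with probability mass function $p_n$, and let $G_n=G(\omega_n)$. Groups outside the host are allowed.

\begin{definition}[Insertion tolerance]\label{def_tol}
For $c\in(0,1]$, we call $\omega_n$ \emph{$c$-tolerant} if $p_n(\omega\cup\{a\})\ge c\,h_a\,p_n(\omega)$ for all $\omega$ and all $a\notin\omega$. More generally, the sequence $(\omega_n)$ is \emph{insertion tolerant} if
\begin{equation}\label{eq_tol}
\lim_{c\downarrow0}\limsup_{n\to\infty}\frac1n\EE\Big[\sum_{a\notin\omega_n}h_a\ind{p_n(\omega_n\cup\{a\})<c\,h_a\,p_n(\omega_n)}\Big]=0.
\end{equation}
\end{definition}

\head{Dynamic model.} Every group $a$ carries two Poisson processes of unit intensity: an ON process on $[0,\infty)^2$, and an OFF process on $[0,\infty)\times[0,1]$, whose points we call \emph{rings}. These processes are independent of each other, of the initial configuration $\omega^0_n$ and of any auxiliary randomness. Let $\mathcal F_s$ be generated by $\omega_n^0$, the auxiliary randomness and all points up to time $s$.

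The rates $\lambda^a_+(s)$ and $\lambda^a_-(s)$ are arbitrary predictable processes. At a point $(s,z)$ of its ON process with $z\le\lambda_+^a(s)$, the group $a$ is set to ON, and we say that it is \emph{activated}. At a ring $(s,z)$ with $z\le\lambda^a_-(s)$, it is set to OFF. This defines $\omega_n^s$ and $G^s_n=G(\omega^s_n)$. The auxiliary randomness may, for instance, drive an epidemic on the graph, and the rates may depend on that epidemic.

\begin{condition}[Bounded rates]\label{cond_dyn}
There are constants $c>0$ and $C<\infty$, a function $\varphi(x)\ge x$ with $\varphi(x)/x\to\infty$, and deterministic numbers $\bar\lambda_v$ with $\sum_v\bar\lambda_v\le Cn$, such that for all $a$, $v$ and $s$:
\begin{enumerate}[(a)]
\item $\lambda^a_+(s)\ge h_a$ and $c\le\lambda^a_-(s)\le1$.
\item $\sum_{a\ni v}\varphi(|a|)\lambda^a_+(s)\le\bar\lambda_v$.
\item $\EE\big[\sum_{a\in\omega^0_n}|a|\varphi(|a|)\big]\le Cn$.
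\end{enumerate}
\end{condition}

\head{Splits.} One notion captures both ways in which locality can fail, namely several giants and many components of intermediate size. It also captures bottlenecks inside the giant.

\begin{definition}[Split]
The \emph{cost} of $A\subseteq[n]$ in $G$ is
\[
\chi_G(A)=\#\{\text{components of }G[A]\}+|\partial_GA|.
\]
A \emph{$(\delta,\eps)$-split} is a pair of disjoint sets, each of size at least $\delta n$ and cost at most $\eps n$.
\end{definition}

\subsection{Main results}\label{sec_results}

\subsubsection{Static giant component}

\begin{theorem}[The giant is local]\label{thm_static}
Let $(\omega_n)$ be insertion tolerant and let $G_n$ be locally tight.
\begin{enumerate}[(a)]
\item For every $\delta>0$,
\[
\lim_{\eps\downarrow0}\limsup_{n\to\infty}\PP\big(G_n\text{ has a $(\delta,\eps)$-split}\big)=0.
\]
In particular, $|\CC_2|/n\pto0$.
\item If $G_n$ converges locally in probability, then $|\CC_1|/n\pto\zeta$. This remains true after changing any $o_{\PP}(n)$ edges, however they are chosen.
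\item Suppose in addition that $\zeta>0$ and that $d_{o_n}$ is uniformly integrable. For every $\eta>0$ there are $D,\alpha>0$ such that, with probability at least $1-\eta-o(1)$, the giant contains an induced $\alpha$-expander with at least $(\zeta-\eta)n$ vertices and degrees at most $D$. Hence two uniform vertices of $\CC_1$ are at distance $O_{\PP}(\log n)$.
\end{enumerate}
\end{theorem}

Under uniform tolerance, splits are exponentially unlikely.

\begin{theorem}[Exponential bound]\label{thm_exp}
Fix $c,\delta>0$ and a function $\varphi\ge0$ with $\varphi(x)/x\to\infty$. There is $\eps>0$ such that, for all large $n$ and every $c$-tolerant $\omega_n$,
\[
\PP\Big(G_n\text{ has a $(\delta,\eps)$-split and }\sum_v\varphi(d_v)\le n\Big)\le e^{-\eps n}.
\]
\end{theorem}

\noindent Both theorems are proved in Section~\ref{sec_pf_static}.

\subsubsection{Dynamic giant component}
A superscript $s$ refers to the graph at time $s$.

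\begin{theorem}[The dynamic giant is local]\label{thm_dyn}
Assume Condition~\ref{cond_dyn}, and fix $0<t_0<t$.
\begin{enumerate}[(a)]
\item For every $\delta>0$,
\[
\lim_{\eps\downarrow0}\limsup_{n\to\infty}\PP\big(G^s_n\text{ has a $(\delta,\eps)$-split for some }s\in[t_0,t]\big)=0.
\]
\item Suppose that $G_n^s$ converges locally in probability for every $s\in[t_0,t]$, and let $\zeta(s)$ be the survival probability of the limit. Then $\zeta$ is continuous on $[t_0,t]$, and
\[
\sup_{s\in[t_0,t]}\Big|\frac{|\CC^s_1|}{n}-\zeta(s)\Big|\pto0,\qquad \sup_{s\in[t_0,t]}\frac{|\CC_2^s|}{n}\pto0.
\]
\item Suppose in addition that the finite-dimensional distributions of $\big((G^s_n,o_n)\big)_{s\in[t_0,t]}$ converge in the local topology. Then those of $\big(\ind{o_n\in\CC^s_1}\big)_{s\in[t_0,t]}$ converge to those of $\big(\ind{|\CC^s(o)|=\infty}\big)_{s\in[t_0,t]}$.
\end{enumerate}
\end{theorem}

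Thus no feedback with bounded rates can make the giant appear, collapse or divide abruptly. The proof is in Section~\ref{sec_pf_dyn}.

\subsubsection{Second largest component}
Let $N_K^-$ be the number of vertices $v\notin\CC_1$ with $|\CC(v)|\ge K$. The next result needs no sparsity assumption.

\begin{theorem}[Universal Erd\H{o}s--R\'enyi bounds]\label{thm_ER}
Let $\omega_n$ be $c$-tolerant for the mean-field host. For all positive integers $n$ and $K$,
\begin{equation}\label{eq_ER}
\EE[N_K^-N_K]\le\frac{256\,n^2}{c^2K}.
\end{equation}
Consequently,
\[
\PP\big(o_n\notin\CC_1,\ |\CC(o_n)|\ge K\big)\le\frac{16}{c\sqrt K}\qquad\text{and}\qquad\PP(|\CC_2|\ge K)\le\frac{128\,n^2}{c^2K^3}.
\]
\end{theorem}

The tail $K^{-1/2}$ and the order $n^{2/3}$ for $|\CC_2|$ are both attained by the critical Erd\H{o}s--R\'enyi graph \cite{Ald97}, which is $1$-tolerant. The proof is in Section~\ref{sec_pf_ER}.

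\subsection{Discussion}\label{sec_disc}

\noindent\textbf{Static examples.} Independent groups with $\PP(a\text{ is ON})\ge ch_a$ are $c$-tolerant. Tolerance is preserved by conditioning on any increasing event. It is also preserved, with a smaller constant, under a tilt $e^{H(\omega)}$ whenever inserting a host group lowers $H$ by at most a constant. This covers the random-cluster model with any $q>0$, both on the complete graph and on bounded-degree expanders. It also covers exponential random graphs that reward triangles with any strength, as long as they stay locally tight.

Site models fit in as well. Given a bounded-degree expander of minimum degree at least two, take its edges as the vertices, and its stars as the host groups, with weight $1/2$. Theorem~\ref{thm_static} then applies, for example, to the plus clusters of the Ising model at every positive temperature.

\head{The dynamic random intersection graph with feedback.} In \cite{MHZ23} a group switches off at rate $1$ and on at rate
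\[
g_a=\frac{|a|!\,\pi_{|a|}\prod_{i\in a}w_i}{(\sum_iw_i)^{|a|-1}},
\]
where the group-size law $(\pi_m)$ has a finite second moment and the weights converge in distribution and in mean. Assume that the limiting weight has no atom at zero. Now allow any predictable rates $\lambda^a_+(s)\in[cg_a,g_a/c]$ and $\lambda_-^a(s)\in[c,1]$.

Since $\sum_{a\ni v,|a|=m}g_a\le m\pi_mw_v$, Condition~\ref{cond_dyn}(b) holds with $\bar\lambda_v$ proportional to $w_v$, for any $\varphi$ with $\sum_mm\varphi(m)\pi_m<\infty$. Part (c) holds, for instance, when $\omega_n^0$ has the stationary law of \cite{MHZ23}. For the host, choose $k$ with $\pi_k>0$, and for $|a|=k$ let $h_a$ be a small multiple of $n^{1-k}\prod_{i\in a}\min\{w_i,1\}$. So Theorem~\ref{thm_dyn} applies. One may also add mechanisms such as triadic closure, provided that their rate at each vertex is bounded.

\head{Other work on uniqueness and locality.} Insertion tolerance is the classical hypothesis for uniqueness \cite{BK89} and indistinguishability \cite{LS99} of infinite clusters. On finite graphs, the closest results we know concern independent percolation on expanders: uniqueness is due to Alon, Benjamini and Stacey \cite{ABS04}, and locality away from the critical value to Alimohammadi, Borgs and Saberi \cite{ABS23}. Stability under edge changes is known for inhomogeneous random graphs \cite{BJR07}, and Krivelevich \cite{Kri18} found large expanders inside supercritical random graphs.

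Riordan and Warnke \cite{RW12} proved continuity of the giant for Achlioptas processes, in which edges are never deleted. Their idea of counting the components left behind at many scales underlies Lemma~\ref{lem_scale}. Recent work on dynamic graphs has treated infection models in the dense regime \cite{BBHM26} and critical components under independent updates \cite{BBR26}.

\head{Limitations and open problems.} Expansion of the host cannot be dropped from Theorem~\ref{thm_static}(a). If a connected bounded-degree host violates Condition~\ref{cond_host}(b), then the configuration with all its edges ON is tolerant and has splits. We do not prove that local limits exist, which remains a question about each model. Models with hard degree constraints are not insertion tolerant, and a version for switchings would be of interest. Finally, Theorem~\ref{thm_dyn}(c) concerns finite-dimensional distributions only. We do not claim convergence in the $J_1$ topology, which is considered in \cite{MHZ23} for independent groups.

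\section{Overview of the proofs}\label{sec_overview}

We first reduce the statements about the giant to the absence of splits, and introduce two tools shared by the static and dynamic arguments. We then describe each argument. Short proofs are given on the spot.

\subsection{From splits to the giant}
Changing one edge changes the cost of a set by at most $1$, and $N_K$ by at most $2K$.

\begin{lemma}[No split implies locality]\label{lem_split}
Suppose that $G$ has no $(\delta,\eps)$-split and that $K,n\ge2/\eps$. Then every graph that differs from $G$ in at most $\eps n/2$ edges satisfies $|\CC_2|<\delta n$ and $N_K-3\delta n\le|\CC_1|\le N_K+K$.
\end{lemma}

\begin{proof}
The modified graph has no $(\delta,\eps/2)$-split, so $|\CC_2|<\delta n$. The upper bound on $|\CC_1|$ is clear. If $N_K>|\CC_1|+3\delta n$, then the components of size at least $K$ can be divided into two classes of at least $\delta n$ vertices each. Indeed, take $\CC_1$ as one class if $|\CC_1|\ge\delta n$, and fill one class greedily otherwise. Both classes have cost at most $n/K\le\eps n/2$, a contradiction.
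\end{proof}

\subsection{The host walk and blocks}
The \emph{host walk} starts from a uniform vertex $x_0$. Given $x_{i-1}=x$, it chooses $a_i=a$ with probability $h_a$ for each $a\ni x$, and $a_i=\{x\}$ with the remaining probability. It then moves to a uniform vertex $x_i\in a_i$.

Its transition matrix $Q$ is a non-negative combination of orthogonal projections, so it is symmetric and positive semidefinite. Every $x_i$ is uniform, and $\PP(v\in a_i)\le k/n$ for every $v$. Let $T_W=\min\{i\ge0:x_i\in W\}$.

\begin{lemma}[Hitting probabilities]\label{lem_hit}
For every $\eta\in(0,1/4)$ there is $b\in(0,1]$ such that, for large $n$, some set $O$ with $|O|\ge(1-\eta)n$ satisfies
\[
\PP(T_W\le R)\ge\min\{1-2\eta,\ bR|W\cap O|/n\}\qquad\text{for all }W\subseteq[n],\ R\ge1.
\]
\end{lemma}

The proof is in Section~\ref{sec_pf_hit}. It follows that for all $\delta,\eta>0$ there is $R=R(\delta,\eta)\ge1$ such that, for large $n$,
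\begin{equation}\label{eq_hit}
\PP(T_W\le R)\ge1-\eta\qquad\text{whenever }|W|\ge\delta n.
\end{equation}

\begin{lemma}[Blocks]\label{lem_blocks}
Let $H$ be a graph and $\ell\ge1$ an integer. The vertices in components of size at least $\ell$ can be partitioned into \emph{$\ell$-blocks}, of sizes in $[\ell,2\ell)$, with two properties. Any two vertices of a block are within distance $6\ell$ in $H$, and every set $Y$ cuts at most $2|\partial_HY|$ blocks.
\end{lemma}

\begin{proof}
We use the ordering of Sekanina \cite{Sek60}. Follow a depth-first tour of a spanning tree of a component. List each vertex of even depth at its first visit, and each vertex of odd depth at its last visit. A visit at odd depth is listed or is immediately followed by a listed visit. Hence consecutive listed vertices are at most three steps apart.

Divide the list into intervals with sizes in $[\ell,2\ell)$. These correspond to disjoint stretches of the tour. The stretch of a block cut by $Y$ traverses an edge of $\partial_HY$, and the tour traverses each edge at most twice.
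\end{proof}

\subsection{Static giant component}\label{sec_ov_static}
In this subsection we assume the hypotheses of Theorem~\ref{thm_static}, and write $\omega$ and $G$ for $\omega_n$ and $G_n$.

The idea is to plant a small linear number of host walks in $\omega$. Tolerance implies that they cannot be located afterwards, even with a bounded number of bits of advice per walk. If $G$ had a split, they could be located, because they would lie near a sparse cut that has a short description.

\head{Planting.} Fix $R\ge1$ and $\sigma\in(0,1)$, and let $\rho<\sigma^2$ be small. Put
\[
j=\lfloor\rho n\rfloor,\qquad m=jRk^2,\qquad\ell=\lfloor\sigma/\rho\rfloor.
\]
Run $j$ host walks of $R$ steps each. Let $\gamma_i$ be the set of groups used by the $i$th walk, and $y_i$ its endpoint. Let the set $U$ of \emph{terminals} contain every vertex with probability $\rho/\sigma^2$. All these choices are independent of each other and of $\omega$. Set
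\[
\omega'=\omega\cup\gamma_1\cup\dots\cup\gamma_j,\qquad G'=G(\omega').
\]
A given set of at least $\ell$ vertices contains no terminal with probability at most $e^{-1/(2\sigma)}$.

\begin{lemma}[Planted walks are hidden]\label{lem_list}
\begin{enumerate}[(a)]
\item The law of $(\omega\cup\gamma_1,y_1)$ is contiguous to that of $(\omega,o_n)$. That is, events whose probability tends to $0$ under the second law also have probability tending to $0$ under the first.
\item Given $R$, $\eta>0$ and $M<\infty$, there is $\beta>0$, not depending on $\rho$, with the following property. Let $\mathcal L$ be a family of at most $M^j$ vertex sets of size at most $\beta n$, determined by $(\omega',U)$. With probability at least $1-\eta-o(1)$, every $L\in\mathcal L$ satisfies $\#\{i:y_i\in L\}<\eta j$.
\end{enumerate}
\end{lemma}

\head{Counting cuts.} A graph can have far too many sparse cuts to list them all. However, every suitably connected set is contained in a member of a short list, whose boundary is no larger. This is the bound on \emph{important separators} from parameterized complexity, due to Marx \cite{Mar06} and to Chen, Liu and Lu \cite{CLL09}. We recall its proof in the form we need.

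\begin{lemma}[Important cuts]\label{lem_imp}
Let $S,T$ be disjoint vertex sets in a graph $H$, and let $m\ge0$ be an integer. There is a family of at most $4^m$ sets with the following property. Suppose that $B\supseteq S$ avoids $T$, that every component of $H[B]$ meets $S$, and that $|\partial_HB|\le m$. Then some member $Z$ of the family satisfies $Z\supseteq B$, $Z\cap T=\varnothing$ and $|\partial_HZ|\le|\partial_HB|$.
\end{lemma}

\begin{proof}
Let $m_0$ be the smallest boundary size of a set that contains $S$ and avoids $T$. If $m_0>m$, the empty family works. Otherwise we show by induction on $2m-m_0$ that $2^{2m-m_0}$ sets suffice.

By submodularity of the boundary size, there is a largest minimiser $S^+$, and $|\partial(B\cup S^+)|\le|\partial B|$. If $m_0=0$, then $B\subseteq S^+$ and the family $\{S^+\}$ works. Otherwise fix an edge $xy$ with $x\in S^+$ and $y\notin S^+$, and replace $B$ by $B\cup S^+$. If $y\in B$, use the family for $(H,S^+\cup\{y\},T,m)$, where the minimum exceeds $m_0$. If $y\notin B$, use the family for $(H-xy,S^+,T,m-1)$, where the minimum is at least $m_0-1$. In both cases $2m-m_0$ has decreased.
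\end{proof}

Together, the two lemmas show that such an enlarged set cannot have its boundary near many planted walks. It must therefore contain their whole neighbourhoods.

\begin{proposition}[Absorption]\label{prop_abs}
Let $\eps_n\to0$ and $\delta',\eta>0$. Let $B=B(\omega)$ be either empty, or a set with $|B|\ge\delta'n$ and $\chi_G(B)\le\eps_nn$. Take $R=R(\delta',\eta)$ from \eqref{eq_hit}, and fix $r\ge R$ and $\sigma$. If $\rho$ is small enough, then with probability at least $1-2\eta-o(1)$, either $B=\varnothing$ or there is a set $Z\supseteq B$ such that:
\begin{enumerate}[(a)]
\item $Z\setminus B$ contains no terminal;
\item $|\partial_{G'}Z|\le|\partial_{G'}B|\le m$;
\item $B_r(G',y_i)\subseteq Z$ for all but at most $4\eta j$ indices $i$.
\end{enumerate}
\end{proposition}

We use this twice. If $B$ is much smaller than the other side of the split, then absorbing the walks creates more boundary than (b) permits. This gives the next result.

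\begin{proposition}[No thin splits]\label{prop_thin}
For every $\delta\in(0,1)$ there is $\delta_1\in(0,\delta/4)$ with the following property. Let $\mathcal T_\eps$ be the event that there are disjoint sets $A,B$ of cost at most $\eps n$, with $|A|\ge\delta n$ and $\delta_1n/2\le|B|\le\delta_1n$. Then $\lim_{\eps\downarrow0}\limsup_{n}\PP(\mathcal T_\eps)=0$.
\end{proposition}

Without thin splits, small subsets of either side of a split must expand. Then $Z$ cannot absorb balls of large radius, and this rules out all splits. The details are in Sections~\ref{sec_pf_abs} and~\ref{sec_pf_static}.

\subsection{Dynamic giant component}\label{sec_ov_dyn}
We now assume Condition~\ref{cond_dyn} and drop the subscript $n$. We do not know that $\omega^s$ is insertion tolerant, since an extra group may alter all later rates. Instead, we look back over a short window $(s-\tau,s]$. About $\tau n$ groups appear by chance in this window, but a comparable number disappear, possibly chosen with knowledge of the new ones. We find a value of $\tau$ for which the deletions do little harm.

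\head{A good event.} Let $F_v$ count the points $(u,z)$ with $u\le t$ and $z\le h_a$ in the ON processes of the groups $a\ni v$. It is Poisson with mean at most $t$. Let $\Omega$ be the event that
\[
\sum_{a\in\omega^0}|a|\varphi(|a|)+\sum_{\text{activations in }[0,t]}|a|\varphi(|a|)\le\Lambda n\qquad\text{and}\qquad\sum_vF_v^2\le\Lambda n.
\]
By Markov's inequality, $\PP(\Omega^c)=O(1/\Lambda)$ uniformly in $n$. We fix a large $\Lambda$ and put $\Gamma=\Lambda+C+1$. An event $\mathcal E$ holds \emph{whp on $\Omega$} if $\PP(\Omega\setminus\mathcal E)\to0$.

Given a window $(s-\tau,s]\subseteq(0,t]$, call a group \emph{disturbed} if it is activated in the window, or if it belongs to $\omega^{s-\tau}$ and rings in the window.

\begin{lemma}[Slow change]\label{lem_slow}
There is a function $\Delta$ with $\Delta(\tau)\to0$ as $\tau\downarrow0$ such that, for every fixed window, whp on $\Omega$,
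\[
\sum_{a\text{ disturbed}}|a|\le\Gamma\tau n\qquad\text{and}\qquad\sum_{a\text{ disturbed}}|a|^2\le\Delta(\tau)n.
\]
In particular, the graphs at any two times in $[s-\tau,s]$ differ in at most $\Delta(\tau)n$ edges.
\end{lemma}

\begin{proof}
Given $\mathcal F_{s-\tau}$ with $\sum_{a\in\omega^{s-\tau}}|a|^2\le\Lambda n$, the contribution of the ringing groups to the first sum has mean and variance at most $\tau\Lambda n$. Since $\sum_a|a|^2\lambda_+^a\le Cn$, the contribution of the activations has compensator and martingale variance at most $\tau Cn$. Chebyshev's inequality gives the first bound. The second follows with $\Delta(\tau)=\inf_D\{D\Gamma\tau+\Lambda\sup_{x>D}x/\varphi(x)\}$.
\end{proof}

\head{Choosing the window.} Let $E_\tau\subseteq G^s$ be the intersection graph of the groups of $\omega^{s-\tau}$ that do not ring in the window. For $\xi\in(0,1)$, let $I_\tau=[\xi/\tau,1/(\xi\tau))$.

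\begin{lemma}[Components at scale $1/\tau$ persist]\label{lem_scale}
For every $\xi\in(0,1)$ there is $\kappa>0$ such that, for every fixed window, the following holds whp on $\Omega$. If at least $\xi n$ vertices lie in components of $E_\tau$ with size in $I_\tau$, then at least $\kappa n$ vertices lie in components of $G^s$ with size in $I_\tau$.
\end{lemma}

The conclusion can hold for at most $1/\kappa$ disjoint intervals. So for some $\tau$, every set of low cost consists mostly of pieces of $E_\tau$ that are much larger than $1/\tau$. There are few enough ways to choose such pieces that a union bound applies.

\head{Crossing the host.} The two sides of a split need not be adjacent in the host, and a whole path is unlikely to appear in one window. We therefore bring them closer one step at a time. Define
\[
f_B^r(x)=\PP(T_B\le r\mid x_0=x),\qquad q_r(A,B)=\frac1n\sum_{x\in A}f^r_B(x).
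\]

\begin{proposition}[One step closer]\label{prop_step}
For every $r\ge0$ and $\vartheta\in(0,1]$ there is $\vartheta'>0$ such that, for every fixed $s\in[t_0,t]$, the following holds whp on $\Omega$. All disjoint sets $A,B$ that have cost at most $\vartheta'n$ in $G^s$ and satisfy $q_{r+1}(A,B)\ge\vartheta$ also satisfy $q_r(A,B)\ge\vartheta'$.
\end{proposition}

Since $q_0$ vanishes for disjoint sets, iterating this excludes splits. The proofs are in Section~\ref{sec_pf_dyn}.

\subsection{Second largest component}
Theorem~\ref{thm_ER} is a quantitative form of the trifurcation count of Burton and Keane \cite{BK89}. We join a vertex of a large component other than $\CC_1$ to two vertices in other large components, and show that the result reveals where this was done. When $\CC_1$ holds a large share of these vertices, we send both new edges to $\CC_1$. No trifurcation is created in that case, and we count cut vertices instead.

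\section{Proofs of the main results}\label{sec_proofs}

\subsection{Proof of the hitting estimate}\label{sec_pf_hit}

\begin{proof}[Proof of Lemma~\ref{lem_hit}]
Write $Q(X,Y)=\sum_{x\in X,y\in Y}Q(x,y)$. A group $a$ cut by $X$ contributes at least $h_a/2$ to $Q(X,X^c)$. Hence there is $\alpha\in(0,1]$ with $Q(X,X^c)\ge\alpha n$ whenever $\eta n\le|X|\le(1-\eta)n$.

Let $J$ be a largest set with $|J|\le(1-\eta)n$ and $Q(J,J^c)\le\alpha|J|$. Then $|J|<\eta n$, and we put $O=J^c$. If $X\subseteq O$ and $|X|\le|O|/2$, then $|J\cup X|\le(1-\eta)n$, so maximality gives $Q(X,O\setminus X)\ge\alpha|X|$. Apply Cheeger's inequality \cite[Chapter 13]{LP17} to the chain on $O$ in which moves leaving $O$ are suppressed. With $\bar f$ the average of $f$ over $O$, this gives
\begin{equation}\label{eq_cheeger}
\langle f,(I-Q)f\rangle\ge\frac{\alpha^2}{2}\sum_{x\in O}(f(x)-\bar f)^2\qquad\text{for all }f\colon[n]\to\mathbb R.
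\end{equation}

Take $f(x)=\PP(T_W\le R\mid x_0=x)$. Let $Q_W$ be $Q$ with the rows and columns of $W$ set to zero, so that $1-f=Q_W^R\mathds 1_{W^c}$. The spectral measure $\nu$ of $\mathds 1_{W^c}$ for $Q_W$ is supported on $[0,1]$, and
\[
\langle f,(I-Q)f\rangle=\int z^{2R}(1-z)\,d\nu\le\frac1R\int(1-z^R)\,d\nu\le\frac nR\,\PP(T_W\le R).
\]
If $\PP(T_W\le R)<1-2\eta$, then $\bar f\le1-\eta$. Since $f=1$ on $W$, the right side of \eqref{eq_cheeger} is then at least $\alpha^2\eta^2|W\cap O|/2$. So $b=\alpha^2\eta^2/2$ works.
\end{proof}

\subsection{Proof of hiding and absorption}\label{sec_pf_abs}

\begin{proof}[Proof of Lemma~\ref{lem_list}]
\textbf{Part (a).} One step of the walk, together with the insertion of the group it uses, is a Markov kernel on pairs of a configuration and a vertex. Contiguity is transitive, and is preserved when the same kernel is applied to both laws. It therefore suffices to treat $R=1$.

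Let $\mathcal E_n$ be sets of pairs with $e_n:=\PP((\omega,o_n)\in\mathcal E_n)\to0$. Note that $x_1$ is uniform and independent of $\omega$. So steps that insert nothing new contribute at most $e_n$ to $\PP((\omega\cup\gamma_1,x_1)\in\mathcal E_n)$. Steps for which $x_1$ has degree above $D$ in $G$ contribute at most $\PP(d_{o_n}>D)$.

For a group $a$ and $y\in a$, we have $\PP(a_1=a,x_1=y)=h_a/n$. Steps with $p_n(\omega\cup\{a\})<ch_ap_n(\omega)$ therefore contribute at most $k$ times the quantity in \eqref{eq_tol}. The remaining steps end at a vertex $y$ of degree at most $D+k$, and such a vertex lies in at most $2^{D+k}$ ON groups. They contribute at most
\[
\sum_{(\tilde\omega,y)\in\mathcal E_n}2^{D+k}\,\frac{p_n(\tilde\omega)}{cn}=\frac{2^{D+k}}{c}\,e_n.
\]
Let $n\to\infty$, and then $D\to\infty$ and $c\downarrow0$.

\textbf{Part (b).} By (a), there is $\beta_0>0$ such that, for large $n$, every map $L$ from configurations to sets of at most $\beta_0n$ vertices satisfies
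\begin{equation}\label{eq_hidden}
\PP\big(y_1\in L(\omega\cup\gamma_1)\big)\le\eta^2/2.
\end{equation}
Indeed, otherwise maps with $|L|=o(n)$ would violate (a) along a subsequence. By conditioning, \eqref{eq_hidden} also holds when $L$ depends on further independent randomness.

Let $\mathcal G_i$ be generated by $U$, by $\omega\cup\gamma_1\cup\dots\cup\gamma_i$, and by the walks with index above $i$. Then $\mathcal G_j\subseteq\dots\subseteq\mathcal G_0$. The family $\mathcal L$ is $\mathcal G_j$-measurable, and $y_i$ is $\mathcal G_{i-1}$-measurable. Call $i$ \emph{exposed} if $y_i$ belongs to
\[
\{y:\PP(y_i=y\mid\mathcal G_i)>1/(\beta_0n)\}.
\]
This set has at most $\beta_0n$ elements. It is a function of $\omega\cup\gamma_i$, of $U$ and of the other walks. By \eqref{eq_hidden} and Markov's inequality, fewer than $\eta j/2$ indices are exposed, with probability at least $1-\eta$.

For a $\mathcal G_j$-measurable set $L$ with $|L|\le\beta n$, we have $\PP(y_i\in L,\ i\text{ not exposed}\mid\mathcal G_i)\le\beta/\beta_0$. Condition successively, and take a union bound over $\mathcal L$ and over sets of indices. The probability that some $L\in\mathcal L$ contains $y_i$ for at least $\eta j/2$ unexposed indices is at most $M^j2^j(\beta/\beta_0)^{\eta j/2}$. This tends to $0$ when $\beta$ is small enough.
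\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_abs}]
By local tightness and Lemma~\ref{lem_list}(a), there is $D$ such that $|B_{2r}(G(\omega\cup\gamma_i),y_i)|\le D$ with probability at least $1-\eta^2/2$. A ball of this size meets a group of another walk with probability at most $\rho RkD$, which is at most $\eta^2/2$ for small $\rho$. Hence, with probability at least $1-\eta$, all but $\eta j$ indices satisfy $|B_{2r}(G',y_i)|\le D$. If $B\ne\varnothing$, then by \eqref{eq_hit} whp all but $2\eta j$ walks visit $B$.

Apply Lemma~\ref{lem_imp} in $G'$ to all disjoint $S,T$ with $|S|\le\eps_nn$ and $T\subseteq U$. Let $\mathcal Z$ consist of the resulting sets that have at most $m$ boundary edges. Whp $|U|\le2\rho n/\sigma^2$, and we set $\mathcal Z=\varnothing$ otherwise. Then
\[
|\mathcal Z|\le e^{o(n)}\,2^{2\rho n/\sigma^2}\,4^m\le M^j,
\]
where $M$ depends on $\sigma$, $R$ and $k$, but not on $\rho$. For $Z\in\mathcal Z$, put
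\[
L(Z)=\{v:|B_{2r}(G',v)|\le D\text{ and $Z$ cuts }B_r(G',v)\}.
\]
If $v\in L(Z)$, then some $z\in Z$ incident to $\partial_{G'}Z$ satisfies $v\in B_r(G',z)\subseteq B_{2r}(G',v)$. Each $z$ thus accounts for at most $D$ vertices $v$, and $|L(Z)|\le Dm$. For small $\rho$ this is at most $\beta n$, with $\beta$ from Lemma~\ref{lem_list}(b). So with probability at least $1-\eta-o(1)$, no $L(Z)$ contains $y_i$ for $\eta j$ indices.

Suppose that these events occur and that $B\neq\varnothing$. For large $n$ we have $|\partial_{G'}B|\le\eps_nn+jR\binom k2\le m$. Let $S$ contain one vertex from each component of $G[B]$, and let $T=U\setminus B$. Lemma~\ref{lem_imp} gives $Z\in\mathcal Z$ with properties (a) and (b). If walk $i$ visits $B$, then $B_r(G',y_i)$ meets $Z$. If also $|B_{2r}(G',y_i)|\le D$ and $y_i\notin L(Z)$, then this ball lies in $Z$. At most $4\eta j$ indices fail one of these three requirements.
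\end{proof}

\subsection{Proof of locality of the static giant}\label{sec_pf_static}
Below we estimate several counts that, given $\omega$, change by $O(1)$ when one walk or one terminal indicator is resampled. By the Efron--Stein inequality, each of them is whp within $o(n)$ of its conditional mean.

\begin{proof}[Proof of Proposition~\ref{prop_thin}]
Take $b$ and $O$ from Lemma~\ref{lem_hit} with parameter $\delta/4$. Put $\theta=b\delta/8$ and $\delta_1=\theta/(16k^3)$. Suppose that the claim fails. Then, along a subsequence, $\PP(\mathcal T_{\eps_n})\ge p>0$ for some $\eps_n\to0$. Choose $A$ and $B$ as functions of $\omega$, both empty outside $\mathcal T_{\eps_n}$.

Apply Proposition~\ref{prop_abs} with
\[
\delta'=\delta_1/2,\qquad\eta=\min\{p/4,\theta/32\},\qquad r=R,\qquad\sigma=1/(2R).
\]
With probability at least $p/2-o(1)$, the event $\mathcal T_{\eps_n}$ occurs and $Z$ exists.

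Each step of a walk uses a group meeting $B$ with probability at most $k\delta_1$. Hence whp
\begin{equation}\label{eq_upper}
|\partial_{G'}Z|\le|\partial_{G'}B|\le2k^3\delta_1jR=\theta jR/8.
\end{equation}

The $\ell$-blocks of $G[A]$ cover all but $\ell\eps_nn$ vertices of $A$, and so at least $\delta n/2$ vertices of $O$. For a block $W$ we have $jbR|W|/n\le1$. By Lemma~\ref{lem_hit}, some walk visits $W$ with probability at least $jbR|W\cap O|/(2n)$. Independently, $W$ contains a terminal with probability at least $1/2$. So whp at least $\theta jR-o(n)$ blocks are visited and contain a terminal.

The exceptional walks in Proposition~\ref{prop_abs}(c) visit at most $4\eta j(R+1)\le\theta jR/4$ blocks. All other walks stay in $Z$, while the terminals in $A$ lie outside $Z$. Thus $Z$ cuts at least $\theta jR/2$ blocks. Lemma~\ref{lem_blocks} gives $|\partial_{G'}Z|\ge\theta jR/4$, contradicting \eqref{eq_upper}.
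\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_static}]
Suppose that (a) fails. Then, along a subsequence, a $(\delta,\eps_n)$-split exists with probability at least $p>0$, for some $\eps_n\to0$. Take $\delta_1$ from Proposition~\ref{prop_thin}, and $\eps'>0$ with $\PP(\mathcal T_{3\eps'})\le p/4$ for large $n$. When a split exists and $\mathcal T_{3\eps'}$ fails, choose a split $(A,B)$ and put $H=G[A]$. Otherwise put $B=\varnothing$.

\textbf{Step 1: Small subsets of $A$ expand.} We use a variant of the isolated sets of Vir\'ag \cite{Vir00}. Let $I$ maximise
\[
\Phi(X)=\eps'|X|-|\partial_HX|\qquad\text{over }X\subseteq A\text{ with }|X|\le\delta_1n.
\]
As $\Phi(I)\ge0$, we have $|\partial_HI|\le\eps'n$. Every component of $G[I]$ is a component of $H$ or is incident to $\partial_HI$. Therefore $\chi_G(I)\le2|\partial_HI|+\chi_G(A)\le3\eps'n$. Since the pair $(B,I)$ does not witness $\mathcal T_{3\eps'}$, we get $|I|<\delta_1n/2$.

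Let $Y\subseteq A$ with $|Y|\le\delta_1n/2$. Submodularity of the boundary and maximality of $I$ give
\[
\Phi(Y)+\Phi(I)\le\Phi(Y\cup I)+\Phi(Y\cap I)\le\Phi(I)+\eps'|Y\cap I|.
\]
In other words,
\begin{equation}\label{eq_island}
\eps'|Y\setminus I|\le|\partial_HY|.
\end{equation}

\textbf{Step 2: The absorbed set is small.} Let $\eta=\min\{p/4,\delta/64\}$ and $R=R(\delta,\eta)$. Choose an integer $\ell_0>16Rk^2/(\delta\eps')$, put $r=R+6\ell_0$, and choose $\sigma$ with
\[
4Rk^2\sigma+e^{-1/(2\sigma)}<\delta_1/2.
\]
Apply Proposition~\ref{prop_abs} with $\delta'=\delta$ and a small $\rho\le1/(2\ell_0)$. With probability at least $p/4-o(1)$, the set $B$ is non-empty and $Z$ exists.

The set $Y=Z\cap A$ contains no terminal, and $|\partial_HY|\le m$. An $\ell$-block of $H$ that meets $Y$ is either cut by $Y$ or free of terminals. So whp
\[
|Y|\le2m\cdot2\ell+e^{-1/(2\sigma)}n+o(n)\le\delta_1n/2.
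\]
By \eqref{eq_island}, $|Y\setminus I|\le m/\eps'$.

\textbf{Step 3: The absorbed set is large.} Call an $\ell_0$-block of $H$ \emph{good} if at most half of its vertices lie in $I$. Good blocks cover at least $|A|-2|I|-o(n)\ge\delta n/2$ vertices. A block $W$ contains some $y_i$ with probability at least $j|W|/(2n)$. So whp at least $\delta j/4-o(n)$ good blocks contain an endpoint.

At most $4\eta j\le\delta j/16$ indices are exceptional, and these blocks have diameter at most $r$. Hence at least $\delta j/8$ good blocks lie in $Y$, and
\[
|Y\setminus I|\ge\ell_0\delta j/16>m/\eps'.
\]
This contradicts Step 2 and proves (a).

\textbf{Conclusion.} Part (b) follows from (a), Lemma~\ref{lem_split} and \eqref{eq_NK}.

For (c), we may assume that $\eta<\zeta/2$. By (a), Lemma~\ref{lem_split} and \eqref{eq_NK}, there is $\eps>0$ such that, with probability at least $1-\eta/2-o(1)$, deleting any $\eps n$ edges leaves a component of size at least $(\zeta-\eta)n$. Choose $D$ such that, with probability at least $1-\eta/2$, at most $\eps n/2$ edges meet vertices of degree above $D$. Delete these edges, and let $X$ consist of the other vertices of $\CC_1$.

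As long as some $Y\subset X$ with $|Y|\le|X|/2$ has fewer than $\eps|Y|/2$ edges to $X\setminus Y$, delete these edges and remove $Y$ from $X$. At most $\eps n$ edges are deleted in total, and the final $X$ induces an $\eps/2$-expander. Every component outside $X$ has size at most $\max\{|\CC_1|/2,|\CC_2|\}$, which whp is less than $(\zeta-\eta)n$. Thus $|X|\ge(\zeta-\eta)n$. Finally, a bounded-degree expander has diameter $O(\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_exp}]
Suppose that the claim fails. Along a subsequence there are then $\eps_n\to0$ and $c$-tolerant laws $p_n$ with $\PP(G_n\in\mathcal B_n)>e^{-\eps_nn}$. Here $\mathcal B_n$ is the set of graphs that have a $(\delta,\eps_n)$-split and satisfy $\sum_v\varphi(d_v)\le n$.

Let $D(\omega)$ be the least number of edge changes that turn $G(\omega)$ into a member of $\mathcal B_n$. Define a new law by
\[
\tilde p_n(\omega)\propto p_n(\omega)\,e^{-D(\omega)}.
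\]
Inserting a host group changes $D$ by at most $k^2$, so $\tilde p_n$ is $ce^{-k^2}$-tolerant. Under $\tilde p_n$, the probability that $D>\eps_nn+\sqrt n$ is at most $e^{-\sqrt n}$. So whp the graph differs from a member of $\mathcal B_n$ in $o(n)$ edges, and it has a $(\delta,o(1))$-split.

The degrees in $\mathcal B_n$ are uniformly integrable, so these changes affect only $o(n)$ balls of any fixed radius. The new graphs are therefore locally tight. This contradicts Theorem~\ref{thm_static}(a).
\end{proof}

\subsection{Proof of locality of the dynamic giant}\label{sec_pf_dyn}

\begin{proof}[Proof of Lemma~\ref{lem_scale}]
Under the hypothesis, at least $\xi^2\tau n$ components of $E_\tau$ have size in $I_\tau$. Define the \emph{load} of such a component $W$ as
\[
\#\{a\in\omega^{s-\tau}:a\text{ meets $W$ and rings in the window}\}+\tau\sum_{v\in W}\bar\lambda_v.
\]
By Lemma~\ref{lem_slow}, whp on $\Omega$ the loads add up to at most $2\Gamma\tau n$. Then at least $\xi^2\tau n/2$ of the components have load at most $M=4\Gamma/\xi^2$. Call such a component \emph{released} if, for every group counted in its load, the first ring $(u,z)$ in the window has $z\le c$.

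Condition on $\mathcal F_{s-\tau}$ and on the ring times. Each of these components is released with probability at least $c^M$. Two such events are independent unless the components meet a common group. On $\Omega$ there are at most $\sum_{a\in\omega^{s-\tau}}|a|^2\le\Lambda n$ such pairs. By Chebyshev's inequality, whp on $\Omega$ at least $c^M\xi^2\tau n/4$ components are released.

Now condition on the entire OFF processes as well. The ON processes remain Poisson in the enlarged filtration. For $u\in[0,\tau]$, let $X_u$ count the released components that meet no group activated in $(s-\tau,s-\tau+u]$. Each of them is met at rate at most $M/\tau$, so $e^{Mu/\tau}X_u$ is a submartingale. An activation of $a$ changes $X$ by at most $|a|$. The martingale part thus has variance at most $e^{2M}\tau Cn$, and whp $X_\tau\ge e^{-M}X_0-o(n)$.

A set counted by $X_\tau$ is a component of $G^s$. Indeed, its groups that did not ring are still ON, every other group meeting it has been set to OFF, and no group meeting it has been activated. Each such set has at least $\xi/\tau$ vertices, so we may take $\kappa=\xi^3c^Me^{-M}/8$.
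\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_step}]
Choose $\xi\in(0,1)$ with
\[
(k+r+1)(\Gamma+3)\xi\le\vartheta/6\qquad\text{and}\qquad\xi\log3<\vartheta/(64k).
\]
Take $\kappa$ from Lemma~\ref{lem_scale}, and put $\tau_0=\min\{t_0,\vartheta/(12k)\}$. We use the window lengths $\tau=\tau_0\xi^{2i}$ for $0\le i\le\lceil1/\kappa\rceil$, and write $\ell=\lceil1/(\xi\tau)\rceil$. Choose $\vartheta'\in(0,\vartheta/2]$ such that, for each of these $\tau$,
\begin{equation}\label{eq_theta}
\vartheta'\le\tau,\qquad4\ell\vartheta'\le\xi,\qquad(k+1)\sqrt{\Lambda\vartheta'}<\tau\vartheta/16.
\end{equation}
For arbitrary sets $A,B$, define
\[
\psi_a(A,B)=\ind{a\cap A\ne\varnothing}\sum_{y\in a}f^r_B(y),\qquad\Psi(A,B)=\sum_ah_a\psi_a(A,B).
\]
Both are increasing in $A$ and $B$, and $\psi_a\le k$ for host groups. Removing a vertex from $A$ lowers $\Psi$ by at most $k$. Removing a vertex from $B$ lowers $\sum_yf_B^r(y)$, and hence $\Psi$, by at most $r+1$. For disjoint $A$ and $B$, conditioning on the first step of the walk gives
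\begin{equation}\label{eq_firststep}
q_{r+1}(A,B)\le q_r(A,B)+\Psi(A,B)/n.
\end{equation}

\textbf{Step 1: Sprinkling.} Fix one of the windows. Call a group \emph{fresh} if it does not ring in the window, and its ON process has a point $(u,z)$ in the window with $z\le h_a$. Whatever the rates are, fresh groups belong to $\omega^s$.

Condition on $\mathcal F_{s-\tau}$ and on the OFF processes. This determines the $\ell$-blocks of $E_\tau$. Since $\sum_ah_a\le n/2$, whp the groups that ring have total host weight at most $\tau n$. The other groups are fresh independently, each with probability at least $\tau h_a/2$.

Let $A',B'$ be disjoint unions of blocks with $\Psi(A',B')\ge\vartheta n/3$. The groups that do not ring contribute at least $\vartheta n/4$ to $\Psi(A',B')$. By the Chernoff bound,
\begin{equation}\label{eq_fresh}
\sum_{a\text{ fresh}}\psi_a(A',B')\ge\tau\vartheta n/16
\end{equation}
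except with probability at most $e^{-\tau\vartheta n/(64k)}$. There are at most $3^{\xi\tau n}$ such pairs. So whp \eqref{eq_fresh} holds for all of them, in all of our windows.

\textbf{Step 2: Approximation by blocks.} The intervals $I_\tau$ are disjoint, and there are more than $1/\kappa$ of them. By Lemma~\ref{lem_scale}, whp on $\Omega$ there is a $\tau$ for which fewer than $\xi n$ vertices lie in components of $E_\tau$ with size in $I_\tau$. We fix this $\tau$, and assume that the conclusions of Step 1 and Lemma~\ref{lem_slow} hold. The rest of the proof is deterministic.

Let $A,B$ be as in the statement, and suppose that $q_r(A,B)<\vartheta'$. By \eqref{eq_firststep}, $\Psi(A,B)\ge\vartheta n/2$. Let $A'$ be the union of the blocks contained in $A$. Every vertex of $A\setminus A'$ is of one of three kinds.
\begin{enumerate}[(i)]
\item It lies in a block cut by $A$. By Lemma~\ref{lem_blocks}, there are at most $4\ell\vartheta'n\le\xi n$ such vertices.
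\item Its component in $E_\tau$ has size in $I_\tau$. There are fewer than $\xi n$ such vertices.
\item Its component in $E_\tau$ has size below $\xi/\tau$. The graph $G^s$ arises from $E_\tau$ by adding disturbed groups, so $E_\tau[A]$ has at most $(\vartheta'+\Gamma\tau)n$ components. Hence there are at most $(\Gamma+1)\xi n$ such vertices.
\end{enumerate}
Thus $|A\setminus A'|\le(\Gamma+3)\xi n$, and the same holds for $B$. By the choice of $\xi$, we obtain $\Psi(A',B')\ge\vartheta n/3$. By monotonicity, \eqref{eq_fresh} then holds for $(A,B)$.

\textbf{Step 3: Fresh groups that meet $A$ mostly lie in $A$.} A vertex $y$ belongs to at most $F_y$ fresh groups. By the Cauchy--Schwarz inequality, the fresh groups contained in $A$ contribute at most
\[
\sum_{y\in A}F_yf^r_B(y)\le n\sqrt{\Lambda q_r(A,B)}\le n\sqrt{\Lambda\vartheta'}
\]
to \eqref{eq_fresh}. A fresh group cut by $A$ contains one of the at most $\vartheta'n$ vertices of $A$ that are incident to $\partial_{G^s}A$. By the same inequality, there are at most $n\sqrt{\Lambda\vartheta'}$ such groups, and each contributes at most $k$. Hence $\tau\vartheta/16\le(k+1)\sqrt{\Lambda\vartheta'}$, contradicting \eqref{eq_theta}.
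\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_dyn}]
\textbf{Part (a).} Let $R=R(\delta,\delta/2)$. By \eqref{eq_hit}, $q_R(A,B)\ge\delta/2$ whenever $|A|,|B|\ge\delta n$. Put $\vartheta_R=\delta/2$. For $r=R-1,\dots,0$, let $\vartheta_r$ be the constant that Proposition~\ref{prop_step} assigns to $r$ and $\vartheta_{r+1}$. Let $\eps=\min_r\vartheta_r$.

For fixed $s$, whp on $\Omega$ every $(\delta,\eps)$-split $(A,B)$ of $G^s$ satisfies $q_0(A,B)\ge\vartheta_0>0$. But $q_0(A,B)=|A\cap B|/n=0$, so there is no such split.

Apply this at the points of a finite grid of $[t_0,t]$, with mesh $\tau$ such that $\Delta(\tau)\le\eps/2$. By Lemma~\ref{lem_slow}, whp on $\Omega$ there is no $(\delta,\eps/2)$-split at any time in $[t_0,t]$. Since $\PP(\Omega^c)=O(1/\Lambda)$, this proves (a), and with it the statement about $\CC_2^s$.

\textbf{Part (b).} Let $\zeta_K(s)$ be the limit of $N^s_K/n$. Lemma~\ref{lem_slow} gives
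\[
|\zeta_K(s)-\zeta_K(s')|\le2K\Delta(|s-s'|).
\]
Applied on a grid, the same lemma shows that $N_K^s/n\pto\zeta_K(s)$ uniformly on $[t_0,t]$.

Fix $\delta>0$. By (a) and Lemma~\ref{lem_split}, there is $K_0$ such that, with probability bounded away from zero,
\[
N^s_K-3\delta n\le|\CC^s_1|\le N^s_{K'}+K'\qquad\text{for all }s\in[t_0,t]\text{ and }K,K'\ge K_0.
\]
Letting $n\to\infty$ and then $K'\to\infty$ yields $0\le\zeta_K(s)-\zeta(s)\le3\delta$. Thus $\zeta_K\to\zeta$ uniformly, and $\zeta$ is continuous. By (a), the probability of the displayed event can be made arbitrarily close to one by increasing $K_0$. This proves the uniform convergence of $|\CC_1^s|/n$.

\textbf{Part (c).} For every $s$, the indicators of $\{o_n\in\CC_1^s\}$ and $\{|\CC^s(o_n)|\ge K\}$ differ with probability at most $\zeta_K(s)-\zeta(s)+o(1)$. The second indicator is a continuous function of the rooted graph. Let $n\to\infty$ and then $K\to\infty$.
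\end{proof}

\subsection{Proof of the bounds on the second largest component}\label{sec_pf_ER}

\begin{proof}[Proof of Theorem~\ref{thm_ER}]
We have $N_K^-\le N_K$, and $|\CC_2|\ge K$ implies $N_K^-N_K\ge2K^2$. So it suffices to prove \eqref{eq_ER}, and we may assume that $K\ge4$. Summing the tolerance inequality over configurations gives $\PP(G_n=G+e)\ge(c/n)\PP(G_n=G)$ for every graph $G$ and every pair $e\notin G$.

A \emph{fork} of $G$ is a pair $(v,\{x,y\})$, where $v$ is counted by $N_K^-$, and $x\ne y$ are counted by $N_K$ and lie outside $\CC(v)$. The graph $G^+=G+vx+vy$ has the same value of $N_K$ as $G$. Suppose that we select a set $\mathcal K(G)$ of forks in each graph $G$, such that every graph $G^+$ arises from at most $bN_K/K$ choices of a graph and a selected fork. Then, with the convention $0/0=0$,
\begin{equation}\label{eq_fork}
\frac{c^2}{n^2}\,\EE\Big[\frac{|\mathcal K(G_n)|}{N_K}\Big]\le\frac bK.
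\end{equation}
We make one selection for each of two cases.

\textbf{Case 1: $|\CC_1|\le N_K/4$.} Call $v$ a \emph{junction} if deleting some two bridges at $v$ divides $\CC(v)$ into three parts of size at least $K$. We claim that a component of size $m$ has at most $2m/K$ junctions.

Root a spanning tree, and call a vertex \emph{heavy} if it has at least $K$ descendants, itself included. Assign each vertex to its nearest heavy ancestor, possibly itself. At most $m/K$ heavy vertices receive $K$ or more vertices, and these include all leaves of the subtree of heavy vertices. Hence at most $m/K$ vertices have two or more heavy children. A junction has two heavy children or receives at least $K$ vertices, which proves the claim.

Call a bridge $vw$ \emph{long at $v$} if the side containing $w$ has at least $K$ vertices. A vertex with three long bridges is a junction. So at least half of the vertices counted by $N^-_K$ have at most two long bridges. Select the forks in which $v$ is such a vertex and $x,y$ lie in different components. Then
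\[
|\mathcal K(G)|\ge\frac{N_K^-}{2}\cdot\frac12\cdot\frac{3N_K}{4}\cdot\frac{N_K}{2}=\frac{3}{32}N_K^-N_K^2.
\]
In $G^+$, the vertex $v$ is a junction with at most four long bridges, and these include $vx$ and $vy$. So \eqref{eq_fork} holds with $b=2\binom42=12$. This case therefore contributes at most $128n^2/(c^2K)$ to $\EE[N_K^-N_K]$.

\textbf{Case 2: $|\CC_1|>N_K/4$ and $N_K^->0$.} Let $H$ be a connected graph on $m$ vertices. If $H-z$ has a component $M_z$ of size at least $m/2$, then this component is unique, and we put $S_z=V(H)\setminus M_z$. The set $S_z$ is connected, contains $z$, and has at most $m/2$ elements.

Any two of these sets are nested or disjoint. Indeed, if $z'\in S_z$, then $M_z$ is connected and avoids $z'$, so $M_z\subseteq M_{z'}$. If $z'\notin S_z$ and $z\notin S_{z'}$, then $S_z$ is connected, avoids $z'$ and meets $M_{z'}$, so $S_z\subseteq M_{z'}$.

Take $H=G[\CC_1]$. Select the forks for which $x,y\in\CC_1$ and no $S_z$ contains both. The maximal sets $S_z$ are disjoint, so at most $m^2/2$ ordered pairs lie in a common one. Since $m\ge K\ge4$,
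\[
|\mathcal K(G)|\ge N_K^-\cdot\frac12\Big(\frac{m^2}{2}-m\Big)\ge\frac{N_K^-m^2}{8}\ge\frac{N_K^-N_K^2}{128}.
\]

The unique largest component of $G^+$ is $\CC_1\cup\CC(v)$, where $\CC_1$ and $\CC(v)$ refer to $G$. Define $M^+_z$ and $S_z^+$ for this component. Then $M^+_v=\CC_1$ and $S^+_v=\CC(v)$. The vertices $x$ and $y$ are the neighbours of $v$ in $M_v^+$, so they are determined by $G^+$ and $v$.

We claim that $S_v^+\subseteq S_z^+$ is impossible for $z\ne v$. Suppose that it holds, so that $M^+_z\subseteq\CC_1$. As $z$ is adjacent to $M_z^+$, we have $z\in\CC_1$. As $v\notin M^+_z$, its neighbours $x$ and $y$ are not in $M_z^+$ either. Now $M_z^+$ is a component of $H-z$ with at least $m/2$ vertices, so $x,y\in S_z$, contrary to the selection.

It follows that, for a given $G^+$, the sets $S^+_v$ of the possible vertices $v$ are disjoint. Each has at least $K$ elements, so \eqref{eq_fork} holds with $b=1$. This case also contributes at most $128n^2/(c^2K)$, and \eqref{eq_ER} follows.
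\end{proof}

\end{document}
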